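\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title[CM Galois images without class field theory]{Galois images of elliptic curves with complex multiplication, without class field theory}
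\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q(j(E))$ with complex multiplication by an arbitrary imaginary quadratic order $\OO$. Lozano-Robledo showed that Galois acts on $E[N]$ through a subgroup of index dividing $\#\OO^\times$ in an explicit extension of $(\OO/N\OO)^\times$, and he classified the $p$-adic images. We give a short proof of these results. The index theorem is obtained by Dedekind's argument for the irreducibility of cyclotomic polynomials, and needs neither class field theory, nor the main theorem of complex multiplication, nor a density theorem. The classification then follows by hand from the fact that the image contains every norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $L$, and write $G_L$ for the absolute Galois group of $L$. This group acts on the $N$-torsion $E[N]$ and on the Tate module $T_p(E)$, and we denote the two representations by $\rho_{E,N}$ and $\rho_{E,p^\infty}$. In the absence of complex multiplication (CM), their images have bounded index in $\GL(2)$, by a theorem of Serre (\cite{serre}). For a curve with CM the images are much smaller, and Lozano-Robledo (\cite{LR}) determined them when $L=\Q(j(E))$. The purpose of this article is to give a simpler proof of his results.

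We fix an imaginary quadratic field $K\subset\Qbar\subset\CC$ of discriminant $\Delta_K$, and its order $\OO=\OO_{K,f}$ of conductor $f$. We put
$$D=\Delta_Kf^2,\qquad \mu=\OO^\times,\qquad w=\#\mu .$$
Throughout, $j_{K,f}$ is any $j$-invariant with CM by $\OO$, we write $F=\Q(j_{K,f})$ and $H_f=K(j_{K,f})$, and $E/F$ is an elliptic curve with $j(E)=j_{K,f}$. Recall that $w=6$ for $D=-3$ (where $j=0$), that $w=4$ for $D=-4$ (where $j=1728$), and that $w=2$ otherwise. The images of $G_F$ and of $G_{H_f}$ under $\rho_{E,N}$ are denoted by $G_{E,N}$ and $G_{E,K,N}$.

The arithmetic content of the problem is the equality
\begin{equation}\label{eq-key}
\mu\cdot G_{E,K,N}=(\OO/N\OO)^\times .
\end{equation}
All the earlier proofs of (\ref{eq-key}) for a general order that we know rest on class field theory and on some form of the main theorem of complex multiplication. Stevenhagen (\cite{stevenhagen}) uses Shimura reciprocity. Bourdon and Clark (\cite{BC}) exhibit a ray class field and a ring class field inside the division field, and compute the degree of their compositum. Lozano-Robledo starts from the description in \cite{schertz} of the class fields generated by Weber functions. The shortest deduction we know, by Campagna and Pengo (\cite{CP}), starts from the id\`elic main theorem. See also Lombardo (\cite{lombardo}) for abelian varieties.

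In each case the difficulty lies in the theorem that is quoted. Its standard proof (see \cite[Ch.~II]{silverman2} or \cite[Ch.~5]{shimura}) has three ingredients: a congruence between an isogeny and a Frobenius map, the Artin reciprocity law, and the existence of primes of degree one with prescribed Frobenius. We prove (\ref{eq-key}) from the first ingredient alone, and we include its proof. Two points make this possible. First, the congruence holds at inert primes as well as split ones, so we may factor a given element of $\OO$ instead of searching for a prime in its class. Second, the Tate normal form turns a curve with a torsion point into a pair of numbers, so all orders and all ideal classes are treated at once, including $j=0$ and $1728$.

The congruence is classical, and goes back to Kronecker, Hasse and Deuring; compare \cite[Ch.~II, Prop.~5.3]{silverman2}. The strategy of moving one prime factor at a time is Dedekind's (\cite{dedekind}). The closest earlier work is that of Cox and Hyde (\cite[\S5]{CH}), who applied this strategy to the odd division points of the lemniscate. There $\OO=\Z[i]$, every ideal is principal, and the congruence comes from Eisenstein's theorem on the multiplication formulas of the lemniscatic function.

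The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LR}}]\label{thm-main}
Let $N\geq 3$. Put $(\delta,\phi)=(D/4,0)$ if $D$ is even or $N$ is odd, and $(\delta,\phi)=((\Delta_K-1)f^2/4,f)$ otherwise. Define
$$\cC_{\delta,\phi}(N)=\left\{\begin{pmatrix} a+b\phi & b\\ \delta b & a\end{pmatrix}\in \GL(2,\Z/N\Z)\right\},\qquad \kappa=\begin{pmatrix} -1 & 0\\ \phi & 1\end{pmatrix},$$
and $\cN_{\delta,\phi}(N)=\langle \cC_{\delta,\phi}(N),\kappa\rangle$. Then $G_{E,N}\subseteq \cN_{\delta,\phi}(N)$ in a suitable basis of $E[N]$, and:
\begin{enumerate}
\item The group $\cC_{\delta,\phi}(N)$ is isomorphic to $(\OO/N\OO)^\times$, and has index $2$ in $\cN_{\delta,\phi}(N)$.
\item The group $\mu$ injects into $(\OO/N\OO)^\times$. If $h$ is a Weber function, then $\rho_{E,N}$ identifies $\Gal(H_f(E[N])/H_f(h(E[N])))$ with a subgroup of $\mu$, whose index in $\mu$ is $[\cN_{\delta,\phi}(N):G_{E,N}]$. In particular, this index divides $w$.
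\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{LR} the index of the image is said to be the \emph{order} of the Galois group in (2). This is a slip for its \emph{index}, which is what \cite[Theorem 4.1]{LR} states and proves; see Example \ref{ex-slip}.

We also allow $N=p^\infty$ in the notation above, and regard $p^\infty$ as odd when $p$ is odd. Let $R$ be $\OO/N\OO$, or $\OO\otimes\Z_p$ if $N=p^\infty$. Put $\omega=\sqrt D/2$ in the first case of Theorem \ref{thm-main}, and $\omega=f(1+\sqrt{\Delta_K})/2$ in the second. Then $\{\omega,1\}$ is a basis of $R$, with $\omega^2=\phi\omega+\delta$ and $\overline\omega=\phi-\omega$. In this basis, the two matrices displayed above are those of multiplication by $a+b\omega$ and of $x\mapsto\overline x$. Accordingly, we identify $\cC_{\delta,\phi}(N)$ with $R^\times$.

\begin{theorem}\label{thm-large}
Let $p$ be a prime.
\begin{enumerate}
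\item The bases in Theorem \ref{thm-main} can be chosen compatibly as $N$ runs over the even integers, and the index of the image of $G_F$ in $\varprojlim\cN_{\delta,\phi}(N)\subseteq\GL(2,\widehat\Z)$ divides $w$.
\item If $p\nmid w$, then $G_{E,p^\infty}$ is the full inverse image of $G_{E,p}$ in $\cN_{\delta,0}(p^\infty)$.
\item If $p>2$, then the image of the cyclotomic character $\det\rho_{E,p^\infty}$ has index $1$ or $2$ in $\Z_p^\times$. The index is $2$ exactly when $p\equiv1\bmod 4$ and $\sqrt p\in F$, and so for only finitely many $p$.
\item If $p>2$ and $c\in G_F$ is any complex conjugation, then the basis of $T_p(E)$ can be chosen so that, in addition, $\rho_{E,p^\infty}(c)=\pm\kappa$. If $p\nmid D$, either sign can be prescribed.
\item Let $N\geq3$ or $N=p^\infty$. Every closed subgroup $\Gamma\subseteq\cN_{\delta,\phi}(N)$ with $\mu\Gamma=\cN_{\delta,\phi}(N)$, and in particular the whole group, equals $G_{E',N}$ for some twist $E'/F$ of $E$.
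\end{enumerate}
\end{theorem}

The last theorem is the classification. Here $\cC=(\OO\otimes\Z_p)^\times$, angle brackets denote the closed subgroup generated, and $\zeta=(-1+\sqrt{-3})/2$. If $p\nmid D$ splits in $K$, we identify $\OO\otimes\Z_p$ with $\Z_p\times\Z_p$.

\begin{theorem}\label{thm-class}
Let $p$ be a prime. The group $G=G_{E,K,p^\infty}$ is either $\cC$ or one of the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcl}
\toprule
$D$ & $p$ & $[\cC:G]$ & $G$\\
\midrule
$-3$ & $2,5\bmod 9$ & $3$ & $\cC^3$\\
$-3$ & $4,7\bmod 9$ & $3$ & $\{(a,b)\in\cC: a/b\in(\Z_p^\times)^3\}$\\
\midrule
$0\bmod p$ & $3\bmod 4$ & $2$ & $\{a+b\omega: a\in(\Z_p^\times)^2,\ b\in\Z_p\}$\\
$-3$ & $3$ & $3$ & $\langle 2,\zeta^k(1+\omega)\rangle$, $k=0,1,2$\\
$-3$ & $3$ & $6$ & $\langle 4,\zeta^k(1+\omega)\rangle$, $k=0,1,2$\\
\midrule
$0\bmod 16$ & $2$ & $2$ & $\langle 5,1+\omega\rangle$, $\langle 5,-1-\omega\rangle$\\
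$0,24\bmod 32$ & $2$ & $2$ & $\langle 3,1+\omega\rangle$, $\langle 3,-1-\omega\rangle$\\
$-4$ & $2$ & $2$ & $\langle -1,3,1+2i\rangle$, $\langle -1,3,2+i\rangle$\\
$-4$ & $2$ & $4$ & $\langle 5,i^k(1+2i)\rangle$, $k=0,1,2,3$\\
\bottomrule
\end{tabular}
\end{center}
In a suitable basis $G_{E,p^\infty}=\langle G,u\kappa\rangle$, where $u\in\{\pm1\}$, or $u\in\{\pm1,\pm i\}$ if $(D,p)=(-4,2)$. Conversely, each of these groups occurs for a twist of $E$ over $F$.
\end{theorem}

Theorems \ref{thm-large} and \ref{thm-class}, with the complements on levels, generators and conjugacy classes proved along the way, recover \cite[Theorems 1.2 and 1.4--1.8]{LR}. There is one correction. The condition $\Delta_K\equiv0\bmod 8$ attached in \cite[Theorem 1.6]{LR} to the groups $\langle3,\pm(1+\omega)\rangle$ is too restrictive (see Example \ref{ex-64}). It has already been amended in the restatement in \cite[\S2]{LY}, and the table gives the exact condition.

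The classification in \cite{LR} uses results of Serre and Tate on good reduction, a theorem of Zarhin, and an enumeration of subgroups done partly by computer. None of these is needed here. We do take from \cite{LR} the idea that $G$ is stable under complex conjugation; a related normality argument appears in Zywina's treatment of mod $p$ images over $\Q$ (\cite{zywina}). Together with (\ref{eq-key}), stability says that $G$ contains all norms, and this is easy to test. The auxiliary prime in the proof of Theorem \ref{thm-large}(5) comes from \cite[Theorem 2.11]{BC} and \cite[Theorem 4.5]{LR}. The images that occur were found in \cite{GLY} for class numbers $1$ and $2$, and an algorithm for a given curve is in \cite[\S12]{RSZB}.

\subsection{Structure of the paper}
Section \ref{sec-prelims} lists the textbook facts that we use. We prove (\ref{eq-key}) in Section \ref{sec-fromhf}, and Theorem \ref{thm-main} at the start of Section \ref{sec-fromq}. The rest of that section proves Theorem \ref{thm-large}. Section \ref{sec-admissible} reduces Theorem \ref{thm-class} to a question about $\cC$, which is answered in Sections \ref{sec-good}, \ref{sec-bad} and \ref{sec-2adic}, one for each block of the table.

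\section{Preliminaries}\label{sec-prelims}

We begin with lattices. The norm of an ideal $\fa\subseteq\OO$ is $\#(\OO/\fa)$, and we say that $\fa$ is prime to an integer if its norm is.

\begin{prop}[{\cite[\S7 and Theorem 10.14]{cox}}]\label{prop-lattices}
The complex elliptic curves with CM by $\OO$ are the curves $\CC/\fa$, for $\fa$ an invertible fractional ideal. There are finitely many classes of such ideals, and each contains an integral ideal prime to any given positive integer. Ideals prime to $f$ are invertible, and correspond bijectively to ideals of $\OO_K$ prime to $f$, preserving products and norms.
\end{prop}

Thus an ideal prime to $D$ is a product of prime ideals $\fp$, each of which is either inert ($\fp=p\OO$) or split ($\fp\overline\fp=p\OO$ and $\fp\neq\overline\fp$).

For $\alpha\in\OO$, let $[\alpha]$ be the endomorphism $z\mapsto\alpha z$. It is the only endomorphism that multiplies an invariant differential by $\alpha$. Hence, for every field automorphism $\sigma$ and every point $P$,
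\begin{equation}\label{eq-semilinear}
\sigma([\alpha]P)=[\sigma(\alpha)]\,\sigma(P).
\end{equation}
A Weber function is the quotient map $h\colon E\to E/\Aut(E)\cong\PP^1$, taken over $F$. Its fibers are the orbits of $\mu=\Aut(E)$.

The next facts concern arbitrary elliptic curves.

\begin{prop}\label{prop-reduction}
Let $p$ be a prime.
\begin{enumerate}
\item {\rm(\cite[II.4.4 and IV.6.3]{silverman2})} Let $\fP$ be a prime of $\Qbar$ above $p$. An isogeny $\varphi$ between curves given by $\fP$-integral Weierstrass equations with unit discriminant extends to these models. Its reduction $\widetilde\varphi$ has the same degree, and reduction respects sums, composites and pull-back of differentials.
\item {\rm(\cite[II.2.12, II.4.2 and III.6.4]{silverman1})} Over $\overline{\F}_p$, an isogeny is separable if and only if it does not annihilate the invariant differential. A purely inseparable isogeny of degree $q$ is the $q$-th power Frobenius map followed by an isomorphism. An elliptic curve has at most $p$ points killed by $p$.
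\end{enumerate}
\end{prop}

Finally, we recall the Tate normal form. For $Q=(s,t)$, put
$$E_Q\colon y^2+sxy+ty=x^3+tx^2,\qquad P_0=(0,0).$$

\begin{lemma}\label{lem-tate}
Over an algebraically closed field, every elliptic curve with a marked point of order at least $4$ is isomorphic to some $(E_Q,P_0)$. If two nonsingular pairs $(E_Q,P_0)$ and $(E_{Q'},P_0)$ are isomorphic, then $Q=Q'$.
\end{lemma}
\begin{proof}
Move the point to $(0,0)$ and its tangent, which is not vertical, to $y=0$. The equation becomes $y^2+a_1xy+a_3y=x^3+a_2x^2$. Here $a_3\neq0$ by smoothness, and $a_2\neq0$ since the point is not a flex. The only changes of Weierstrass coordinates that preserve the point and the line are the scalings $a_i\mapsto u^{-i}a_i$. Exactly one of them makes $a_2=a_3$.
\end{proof}

\section{The Galois group $\Gal(H_f(E[N])/H_f)$}\label{sec-fromhf}

Fix $N\geq4$. Let $X$ be the set of $Q\in\CC^2$ such that $E_Q$ is an elliptic curve with CM by $\OO$ on which $P_0$ has order $N$. By Proposition \ref{prop-lattices} and Lemma \ref{lem-tate}, the set $X$ is finite. It is stable under $\Aut(\CC)$, so $X\subset\Qbar^2$. We can therefore choose a positive multiple $M$ of $ND$ such that, at every prime $\fP\nmid M$ of $\Qbar$,
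\begin{itemize}
\item the points of $X$ are integral and pairwise distinct modulo $\fP$, and
\item the discriminants of the curves $E_Q$, for $Q\in X$, are units.
\end{itemize}
If $\fa\subseteq\OO$ is prime to $M$, then the natural isogeny $\CC/\OO\to\CC/\fa^{-1}$ has degree prime to $N$, so $1/N$ has order $N$ in $\CC/\fa^{-1}$. Let $Q(\fa)\in X$ be the point that represents the pair $(\CC/\fa^{-1},1/N)$.

\begin{prop}\label{prop-dedekind}
For every ideal $\fa\subseteq\OO$ prime to $M$, the point $Q(\fa)$ is conjugate to $Q(\OO)$ under $G_K$.
\end{prop}
\begin{proof}
By induction on the number of prime factors, it is enough to show that $Q=Q(\fa)$ and $Q'=Q(\fa\fp)$ are conjugate, where $\fp$ is a prime ideal above some $p\nmid M$. Let $q$ be the norm of $\fp$, and reduce modulo a prime $\fP$ of $\Qbar$ above $\fp$. The natural map $\CC/\fa^{-1}\to\CC/(\fa\fp)^{-1}$ is an isogeny $\varphi\colon E_Q\to E_{Q'}$ of degree $q$, with $\varphi(P_0)=P_0$. We claim that $\widetilde\varphi$ is purely inseparable.
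\begin{itemize}
\item Suppose that $\fp$ is inert. Then $\varphi$ is $[p]$ followed by an isomorphism. The points of $\widetilde E_Q$ killed by $p$ form a vector space over $\OO/p\OO=\F_{p^2}$ with at most $p$ elements. This space is zero, so $\widetilde\varphi$ is purely inseparable.
\item Suppose that $\fp$ is split, and choose $\beta\in\overline\fp\setminus\fp$. Since $\beta/p\in\fp^{-1}$, multiplication by $\beta/p$ defines an isogeny $\lambda\colon E_Q\to E_{Q'}$, and
$$\varphi\circ[\beta]=\lambda\circ[p].$$
The right side has inseparable reduction. The reduction of $[\beta]$ is separable, because $\beta$ is a unit at $\fP$. Hence $\widetilde\varphi$ is inseparable, and its degree $p$ is prime.
\end{itemize}
So $\widetilde\varphi$ is the $q$-th power Frobenius map followed by an isomorphism. Write $Q=(s,t)$. The Frobenius map takes $(E_{(s,t)},P_0)$ to $(E_{(s^q,t^q)},P_0)$ modulo $\fP$, and Lemma \ref{lem-tate} gives
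$$Q'\equiv(s^q,t^q)\equiv\sigma(Q)\bmod\fP,$$
where $\sigma\in G_K$ is a Frobenius element at $\fP$. Both $Q'$ and $\sigma(Q)$ lie in $X$, so they are equal.
\end{proof}

Every ideal class contains an ideal prime to $M$. The proposition thus shows that $j_{K,f}$ is conjugate under $G_K$ to $j(\CC/\OO)$, which is real because $\overline\OO=\OO$. Our theorems are unaffected if $E/F$ is replaced by a conjugate, so \emph{we assume from now on that $E(\CC)=\CC/\OO$ and $F\subset\mathbb R$}.

For any $N\geq3$, let $P=1/N\in E[N]$, and identify $R=\OO/N\OO$ with $E[N]$ by $x\mapsto[x]P$. By (\ref{eq-semilinear}), the group $G_{H_f}$ acts $R$-linearly, so $G_{E,K,N}\subseteq R^\times$.

\begin{theorem}\label{thm-key}
For every $N\geq3$ we have $\mu\cdot G_{E,K,N}=(\OO/N\OO)^\times$.
\end{theorem}
\begin{proof}
Units lift along surjections of finite rings. We may therefore replace $N$ by a multiple and assume $N\geq4$, and we may represent a given class in $(\OO/N\OO)^\times$ by an element $\alpha\in\OO$ that is a unit modulo $M$. Multiplication by $\alpha$ is an isomorphism
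$$(\CC/\alpha^{-1}\OO,\,1/N)\cong(\CC/\OO,\,\alpha/N).$$
Hence $Q(\OO)$ represents $(E,P)$, and $Q(\alpha\OO)$ represents $(E,[\alpha]P)$. By Proposition \ref{prop-dedekind}, there is $\sigma\in G_K$ such that
$$(E^\sigma,\sigma(P))\cong(E,[\alpha]P).$$
In particular $\sigma$ fixes $j(E)$, so $\sigma\in G_{H_f}$ and $E^\sigma=E$. The isomorphism is then $[u]$ for some $u\in\mu$, and $\alpha\equiv u\,\rho_{E,N}(\sigma)\bmod N\OO$.
\end{proof}

\section{The Galois group $\Gal(H_f(E[N])/\Q(j_{K,f}))$}\label{sec-fromq}

When the level is clear, we write $\cC$ and $\cN$ for $\cC_{\delta,\phi}(N)$ and $\cN_{\delta,\phi}(N)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We use the basis $\{[\omega]P,P\}$, in which $\cC=R^\times$ and $\kappa$ is conjugation on $R$. We have $\kappa^2=1$ and $\kappa x\kappa^{-1}=\overline x$ for $x\in\cC$. Also $\kappa\notin\cC$, since a matrix in $\cC$ with $b=0$ is scalar and $-1\not\equiv1\bmod N$. Thus $\cN$ is the disjoint union of $\cC$ and $\cC\kappa$, which proves (1).

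Let $c_0\in G_F$ be the complex conjugation of $\CC$. It acts on $E(\CC)=\CC/\OO$ as an antiholomorphic group automorphism. So does $z\mapsto\overline z$, and the two differ by an element $u_0$ of $\Aut(E)=\mu$. Since $G_F=G_{H_f}\cup G_{H_f}c_0$, we obtain, with $G=G_{E,K,N}$,
\begin{equation}\label{eq-image}
\rho_{E,N}(c_0)=u_0\kappa,\qquad G_{E,N}=G\cup Gu_0\kappa\subseteq\cN .
\end{equation}

The group $\mu$ injects into $\cC$, because $|u-1|\leq2$ for $u\in\mu$, while the nonzero elements of $N\OO$ have absolute value at least $3$. By (\ref{eq-image}) and Theorem \ref{thm-key},
$$[\cN:G_{E,N}]=[\cC:G]=[\mu:\mu\cap G].$$
If $\sigma\in G_{H_f}$ fixes $h(P)$, then $\sigma(P)=[u]P$ for some $u\in\mu$, and so $\rho_{E,N}(\sigma)\in\mu$. Conversely, if $\rho_{E,N}(\sigma)\in\mu$, then $\sigma$ fixes every point of $h(E[N])$. Hence $\rho_{E,N}$ identifies $\Gal(H_f(E[N])/H_f(h(E[N])))$ with $\mu\cap G$, and (2) follows.
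\end{proof}

\begin{example}\label{ex-slip}
The points of order $3$ on $y^2=x^3+16$ are $(0,\pm4)$ and $(-4\zeta^k,\pm4\sqrt{-3})$. They are defined over $K$, so the Galois group in Theorem \ref{thm-main}(2) is trivial for $N=3$. The image $G_{E,3}$ has order $2$, and its index in $\cN$ is $6$.
\end{example}

\subsection{Proof of parts (1), (2) and (3) of Theorem \ref{thm-large}}

The points $1/N$ give compatible bases. The indices $[\cN_{\delta,\phi}(N):G_{E,N}]$ divide $w$, and do not decrease when $N$ is replaced by a multiple. The adelic image is closed, so its index is their eventual value. This proves (1).

Now take $N=p^\infty$. Formula (\ref{eq-image}) still holds. The group $\mu\,G_{E,K,p^\infty}$ is closed, and it is dense in $\cC$ by Theorem \ref{thm-key}. Therefore
\begin{equation}\label{eq-padic}
\mu\,G_{E,K,p^\infty}=\cC,\qquad \mu\,G_{E,p^\infty}=\cN .
\end{equation}
In particular the image contains $\cC^w$. If $p\nmid w$, then $\cC^w$ contains the pro-$p$ group $1+pR$, which is the kernel of reduction modulo $p$ on $\cN$. This proves (2).

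The determinant is the cyclotomic character, by the Weil pairing. On $\cC$ it is the norm $\Nm(x)=x\overline x$, which is trivial on $\mu$. By (\ref{eq-padic}), its image is $\det\cN=\pm\Nm(\cC)$, and this contains $-1$ and all squares. For odd $p$ the index is thus at most $2$. It equals $2$ exactly when the cyclotomic character takes only square values. This forces $p\equiv1\bmod4$, and then it means that $F$ contains the quadratic subfield $\Q(\sqrt p)$ of the $p$-th cyclotomic field. This proves (3). \qed

\begin{remark}
For $E/\Q\colon y^2=x^3+sx$ the adelic index is $2$ or $4$, as announced in \cite[Theorem 1.3]{LR}; in fact it is $4$, by \cite{CP}. Indeed, an element of $G_\Q$ acting on all torsion points as $i$ would have determinant $1$. It would fix all roots of unity, hence $\sqrt{-s}$, hence $E[2]$. But $i\not\equiv1\bmod 2$.
\end{remark}

\subsection{Complex conjugation}\label{sec-cc}

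Replacing the chosen generator of the $R$-module $T_p(E)$ by another one conjugates $\rho_{E,p^\infty}$ by some $v\in\cC$. This fixes $\cC$ pointwise, and turns $x\kappa$ into $(v/\overline v)x\kappa$.

\begin{proof}[Proof of part (4) of Theorem \ref{thm-large}]
Since $c$ acts nontrivially on $K$ and has order $2$, we have $\rho_{E,p^\infty}(c)=x\kappa$ with $x\overline x=1$. The elements $v=1\pm\overline x$, which appear in matrix form in \cite[\S5]{LR}, satisfy $vx=\pm\overline v$. Their norms add up to $4$, so one of them is a unit, and it conjugates $x\kappa$ to $\pm\kappa$. If $p\nmid D$, then conjugation by the unit $\sqrt D$ changes the sign.
\end{proof}

For $p=2$ we use (\ref{eq-image}) instead. If $w=2$, then $u_0=\pm1$. If $w=4$, then $u_0\kappa$ is $\pm\kappa$ or $\pm i\kappa=\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. If $w=6$, then conjugation by $v\in\mu$ multiplies $u_0$ by $v^2$. So we can arrange that $u_0\kappa=\pm\kappa$ or, as in \cite[Theorem 1.8]{LR}, that $u_0\kappa=\pm\omega\kappa=\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

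When $w>2$ we have $F=\Q$, and every complex conjugation has the form $c=\sigma c_0\sigma^{-1}$. Applying $\sigma$ to the basis leaves the images of $G_\Q$ and $G_K$ unchanged, and gives $c$ the matrix just described.

\subsection{Twists}

Given a continuous cocycle $\xi\colon G_F\to\mu=\Aut(E)$, there is a twist of $E$ over $F$ whose representation is $\sigma\mapsto\xi(\sigma)\rho_{E,N}(\sigma)$; see \cite[\S X.5]{silverman1}.

\begin{proof}[Proof of part (5) of Theorem \ref{thm-large}]
Let $m=\#(\Gamma\cap\mu)$. For each $\sigma\in G_F$ there is $v\in\mu$, unique modulo $\Gamma\cap\mu$, such that $v\rho_{E,N}(\sigma)\in\Gamma$. The map $\sigma\mapsto v^m$ is a continuous cocycle. By Hilbert's Theorem 90 it equals $\sigma(\theta)/\theta$ for some $\theta\in\Qbar^\times$, and $\theta^{w/m}\in F$.

Only finitely many primes ramify in $L=H_f(E[N],\theta)$, also when $N=p^\infty$ (\cite[VII.4.1]{silverman1}). Choose a rational prime $\ell$ that is unramified in $L$ and above which $\theta$ is a unit, and let $t^m=\ell\theta$. Then $t^w\in F$, so $\xi(\sigma)=\sigma(t)/t$ is a cocycle with values in $\mu$. Let $\Gamma'$ be the image of $\xi\rho_{E,N}$.

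Since $\xi(\sigma)^m=v^m$, we have $\Gamma'\subseteq\Gamma$. By Eisenstein's criterion $[L(t):L]=m$, so $\xi\rho_{E,N}$ maps $G_L$ onto $\Gamma\cap\mu$. Finally, $\mu\Gamma'=\mu\,G_{E,N}=\cN$. These three facts give $\Gamma'=\Gamma$.
\end{proof}

\section{Interlude: Admissible subgroups of Cartan subgroups}\label{sec-admissible}

From here on $R=\OO\otimes\Z_p$ and $\cC=R^\times$.

\begin{defn}
A closed subgroup $G\subseteq\cC$ is \emph{admissible} if $\mu G=\cC$ and $\Nm(\cC)\subseteq G$.
\end{defn}

\begin{lemma}\label{lem-admissible}
The group $G_{E,K,p^\infty}$ is admissible. Conversely, if $G$ is admissible and $u\in\mu$, then some twist $E'/F$ of $E$ has $G_{E',K,p^\infty}=G$ and $G_{E',p^\infty}=\langle G,u\kappa\rangle$.
\end{lemma}
\begin{proof}
If $\mu G=\cC$, then $\Nm(\cC)=\Nm(G)$. As $\Nm(g)=g\overline g$, such a group $G$ is admissible if and only if $\overline G=G$, that is, if and only if $u\kappa$ normalizes $G$. The first claim now follows from (\ref{eq-image}) and (\ref{eq-padic}). For the second, apply Theorem \ref{thm-large}(5) to the group $G\cup Gu\kappa$.
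\end{proof}

By this lemma and Section \ref{sec-cc}, Theorem \ref{thm-class} is reduced to showing that \emph{the table lists exactly the proper admissible subgroups of $\cC$}. Note that an admissible group has index $[\mu:\mu\cap G]$. In three cases we need generators of $\cC$.

\begin{lemma}\label{lem-structure}
Suppose that one of the following holds, and define $r$ and $y$ as shown:
\begin{enumerate}
\item[(a)] $p=3$ and $D=-3$, with $r=4$ and $y=\zeta^2(1+\omega)=\frac14-\frac32\omega$;
\item[(b)] $p=2$ and $D=-4$, with $r=5$ and $y=1+2i$;
\item[(c)] $p=2$ and $8\mid D$, with $r=5$ and $y=1+\omega$.
\end{enumerate}
Then $\cC=\mu\times\langle r\rangle\times\langle y\rangle\cong\mu\times\Z_p^2$. The closed subgroups $G$ with $\mu G=\cC$ and with a given intersection $\mu'=G\cap\mu$ are the groups $\langle\mu',vr,v'y\rangle$, where $v,v'\in\mu$ have $p$-power order. The classes of $v$ and $v'$ modulo $\mu'$ are determined by $G$.
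\end{lemma}
\begin{proof}
Let $e=1$ in cases (a) and (b), and $e=0$ in case (c). For $n\geq e$, the groups $U_n=\{a+b\omega: a\in\Z_p^\times,\ b\in p^n\Z_p\}$ satisfy $[U_n:U_{n+1}]=p$. Reducing modulo $p$, we see that $\cC=\mu U_e$, that $\mu\cap U_e=\{\pm1\}$, and that $y\in U_e\setminus U_{e+1}$.

The coefficient of $\omega$ in $(a+b\omega)^p$ is $2ab$ for $p=2$, and $b(3a^2+\delta b^2)$ for $p=3$. So the $p$-th power map sends $U_n\setminus U_{n+1}$ into $U_{n+1}\setminus U_{n+2}$. Hence $y$ generates each $U_e/U_n$, and $\langle y\rangle$ maps onto $U_e/\Z_p^\times\cong\Z_p$. This map is an isomorphism, because $\langle y\rangle$ is a procyclic pro-$p$ group. Since $\Z_p^\times=\{\pm1\}\times\langle r\rangle$, we obtain the decomposition of $\cC$. The groups $G/\mu'$ are then the graphs of the continuous homomorphisms $\Z_p^2\to\mu/\mu'$.
\end{proof}

\begin{remark}\label{rem-normalizer}
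Suppose that $g\in\GL(2,\Z_p)$ conjugates an open subgroup of $\cC$ into $\cC$. Then $g$ normalizes the $\Q_p$-span $R\otimes\Q_p$ of this subgroup, and acts on it as the identity or as conjugation. So $g$ or $g\kappa$ is $R$-linear, and $g\in\cN$. In particular, $\cN$ is the normalizer of $\cC$.
\end{remark}

\section{Primes not dividing the discriminant}\label{sec-good}

Let $p\nmid D$, where $p=2$ is allowed. Then $R$ is $\Z_p\times\Z_p$ or the unramified quadratic extension of $\Z_p$, and $\cC$ is accordingly a split or a non-split Cartan subgroup. In both cases $\Nm(\cC)=\Z_p^\times$. An admissible group $G$ therefore contains $\Z_p^\times$, and in particular $-1$, so its index divides $w/2$.
\begin{itemize}
\item If $w=2$, then $G=\cC$.
\item If $w=4$, then $G$ contains $\cC^2$, hence $i=(1+i)^2/2$. Again $G=\cC$.
\item Let $w=6$, and suppose that $G\neq\cC$. Then $G$ has index $3$, so it contains $\cC^3\supseteq 1+pR$. The group $A=\cC/\Z_p^\times(1+pR)$ is cyclic, of order $p-1$ if $p\equiv1\bmod3$ and of order $p+1$ if $p\equiv2\bmod3$. Thus $G=\Z_p^\times\cC^3$. This group is admissible exactly when it omits $\zeta$. As $\zeta$ has order $3$ in $A$, the condition is $9\nmid\#A$, that is, $p\not\equiv\pm1\bmod9$.
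\end{itemize}
If $p\equiv2,5\bmod9$, every element of $\Z_p^\times$ is a cube, and $G=\cC^3$. If $p\equiv4,7\bmod9$, then $G$ consists of the pairs $(a,b)$ for which $a/b$ is a cube, and $\kappa$ exchanges the two coordinates. This gives the first block of the table.

\begin{remark}
For $D=-3$ and $p=2$ we have $\cC^3=1+2R$, and the generators in \cite[Theorem 1.8]{LR} are checked as follows. The elements $-1$ and $(1+\omega)^3=-3+6\omega$ generate $(1+2R)/(1+4R)$. The elements $-(3+4\omega)$ and $(-3+6\omega)^2=-27$ generate $(1+4R)/(1+8R)$, and hence $1+4R$, by repeated squaring. So $\cC^3=\langle-1,3+4\omega,-3+6\omega\rangle$ and $\cC=\langle-1,3+4\omega,1+\omega\rangle$.
\end{remark}

\section{Odd primes dividing the discriminant}\label{sec-bad}

Let $p$ be an odd prime dividing $D$. The map $a+b\omega\mapsto a\bmod p$ is a surjective homomorphism $\cC\to\F_p^\times$ with pro-$p$ kernel. So $\cC$ has exactly one closed subgroup of index $2$, defined by the condition that $a$ is a square. It contains all norms $a^2-\delta b^2$. It is therefore admissible exactly when it omits $-1$, that is, when $p\equiv3\bmod4$. If $w=2$, there is nothing more to prove.

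The remaining case is $D=-3$ and $p=3$, where the index may also be $3$ or $6$. Here $\Nm(\cC)=1+3\Z_3=\langle4\rangle$. By Lemma \ref{lem-structure}(a), the admissible groups are the groups $\langle\mu',4,\zeta^k(1+\omega)\rangle$. The choice $\mu'=\{1\}$ gives three groups of index $6$. The choice $\mu'=\{\pm1\}$ gives three of index $3$, and $\langle-1,4\rangle=\langle2\rangle$. This completes the second block of the table.

To compare with \cite[Theorem 1.5]{LR}, note that $\zeta(1+\omega)=-\frac54+\frac12\omega$, and that the two groups with $k=2$ are $\{a+b\omega\in\cC:3\mid b\}$ and $1+3R$.

\begin{prop}
Up to conjugation in $\GL(2,\Z_3)$, the elliptic curves over $\Q$ with $j=0$ have exactly twelve $3$-adic images.
\end{prop}
\begin{proof}
We have found eight admissible groups $G$, counting $\cC$. Four of them contain $-1$ and give one image each. The other four lie in $1+\omega R$ and give two images $\langle G,\pm\kappa\rangle$ each. By Remark \ref{rem-normalizer}, a matrix that conjugates one image to another lies in $\cN$, so it preserves both $G$ and $\omega R$. Finally, if $G\subseteq1+\omega R$, then $\langle G,\kappa\rangle$ acts trivially on $R/\omega R$, and $\langle G,-\kappa\rangle$ does not.
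\end{proof}

\section{$2$-adic images for even discriminants}\label{sec-2adic}

Let $p=2$ and $D=4\delta$, so that $\omega^2=\delta$.

\subsection{The case $j\neq1728$}
Here $w=2$. If $\delta$ is odd, then $\omega$ is a unit, and an admissible group contains $\omega^2/\Nm(\omega)=-1$. So it equals $\cC$.

Suppose that $\delta$ is even. For $\alpha\in\{3,5\}$, the group $\langle\alpha\rangle\subset\Z_2^\times$ consists of the units congruent to $1$ or $\alpha$ modulo $8$, and $\langle-5\rangle=\langle3\rangle$. By Lemma \ref{lem-structure}(c), the proper closed subgroups with $\mu G=\cC$ are the four groups
$$G=\langle\alpha,\pm(1+\omega)\rangle,\qquad\alpha\in\{3,5\}.$$
We have $G\cap\Z_2^\times=\langle\alpha\rangle$ and $\Nm(\cC)=\langle25,1-\delta\rangle$. Hence $G$ is admissible if and only if $1-\delta\equiv1$ or $\alpha\bmod8$. For $\alpha=5$ this says $D\equiv0\bmod16$, and for $\alpha=3$ it says $D\equiv0,24\bmod32$, as in the table.

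The next proposition gives the remaining assertions of \cite[Theorem 1.6]{LR}.

\begin{prop}
Suppose that $G_{E,K,2^\infty}=\langle\alpha,\pm(1+\omega)\rangle$ as above. Then $G_{E,K,2^m}\cong(\OO/2^m\OO)^\times/\{\pm1\}$ for all $m\geq3$. If $\alpha=5$, this also holds for $m=2$, and $i\in H_f$. If $\alpha=3$, then $G_{E,K,4}=(\OO/4\OO)^\times$.
\end{prop}
\begin{proof}
The group $G=G_{E,K,2^\infty}$ is a complement to $\{\pm1\}$, and it contains $\cC^2\supseteq1+8R$. This proves the first claim. If $\alpha=5$, then $G$ contains $5$ and $(1+\omega)^4\equiv1+4\omega\bmod8$, so it contains $1+4R$. Moreover $\det G\subseteq\langle5\rangle=1+4\Z_2$, so $G_{H_f}$ fixes $i$. If $\alpha=3$, then $G_{E,K,4}$ contains $-1$, and Theorem \ref{thm-key} shows that it is all of $(\OO/4\OO)^\times$.
\end{proof}

\begin{example}\label{ex-64}
For $D=-64$ all four proper subgroups are admissible, although $\Delta_K=-4$. With the two signs of $\pm\kappa$ and the full group, we obtain nine images. For $D=-88\equiv8\bmod32$, only the full group occurs. Both results agree with the computations in \cite[\S1]{GLY}.
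\end{example}

\subsection{The case $j=1728$}
By Lemma \ref{lem-structure}(b), the group $\Nm(\cC)$ is generated by $\Nm(5)=25$ and $\Nm(1+2i)=5$. The admissible groups are therefore the groups $\langle\mu',5,i^k(1+2i)\rangle$.

The choice $\mu'=\{1\}$ gives four groups of index $4$. Since $\langle5\rangle=\langle-3\rangle$, these are the groups $G_{4,a},\dots,G_{4,d}$ of \cite[Theorem 1.7]{LR}. The choice $\mu'=\{\pm1\}$ gives two groups of index $2$. Since $\langle-1,5\rangle=\langle-1,3\rangle$ and $i(1+2i)=-5/(2+i)$, they are $\langle-1,3,1+2i\rangle$ and $\langle-1,3,2+i\rangle$. This accounts for the last two rows of the table, and Theorem \ref{thm-class} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BC} A. Bourdon and P. L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}, Pacific J. Math. 305 (2020), 43--88. arXiv:1612.03229.

\bibitem{CP} F. Campagna and R. Pengo, \emph{How big is the image of the Galois representations attached to CM elliptic curves?}, arXiv:2201.04046.

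\bibitem{cox} D. A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{CH} D. A. Cox and T. Hyde, \emph{The Galois theory of the lemniscate}, J. Number Theory 135 (2014), 43--59. arXiv:1208.2653.

\bibitem{dedekind} R. Dedekind, \emph{Beweis f\"ur die Irreductibilit\"at der Kreistheilungs-Gleichungen}, J. Reine Angew. Math. 54 (1857), 27--30.

\bibitem{GLY} E. Gonz\'alez-Jim\'enez, \'A. Lozano-Robledo and B. York, \emph{Models of CM elliptic curves with a prescribed $\ell$-adic Galois image}, arXiv:2408.04159.

\bibitem{lombardo} D. Lombardo, \emph{Galois representations attached to abelian varieties of CM type}, Bull. Soc. Math. France 145 (2017), 469--501.

\bibitem{LR} \'A. Lozano-Robledo, \emph{Galois representations attached to elliptic curves with complex multiplication}, Algebra Number Theory 16 (2022), 777--837. Statements and numbering are quoted from arXiv:1809.02584.

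\bibitem{LY} \'A. Lozano-Robledo and B. York, \emph{The image of the adelic Galois representation of an elliptic curve with complex multiplication}, arXiv:2603.08545.

\bibitem{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma 10 (2022). arXiv:2106.11141.

\bibitem{schertz} R. Schertz, \emph{Complex multiplication}, Cambridge University Press, 2010.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem{shimura} G. Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{silverman1} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{silverman2} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

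\bibitem{stevenhagen} P. Stevenhagen, \emph{Hilbert's 12th problem, complex multiplication and Shimura reciprocity}, Adv. Stud. Pure Math. 30 (2001), 161--176.

\bibitem{zywina} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}

\end{document}
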